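# Spinor condensates in a spin-dependent optical lattice: a sharp bound on the critical field and the sequence of ground states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a spin-$F$ condensate in one site of a spin-dependent optical lattice, where a radial fictitious magnetic field competes with an axial external field. For $F=1$, earlier numerical work found that the angular momentum $\zeta$ of the ground state jumps from 0 to 1. We prove two theorems for every $F\ge1$, assuming neither adiabatic spin motion nor axial symmetry of the condensate. First, the ground state is unique and has $\zeta=F$ once the external field exceeds $(2F-1)/\sqrt{4F-1}$ times the peak fictitious field, plus an explicit spin-interaction term. This holds for every radial trap and atom number, and the constant, $1/\sqrt3$ for $F=1$, is optimal. Second, in a deep lattice $\zeta$ rises in unit steps, each at exactly one critical field, with no intermediate phase. We obtain these fields together with their first quantum correction.

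## I. Introduction

Off-resonant light acts on an alkali atom through a scalar potential and a fictitious magnetic field [1]. In a spin-dependent optical lattice potential (SDOLP) this field can point radially away from the center of each site, which turns a trapped atom into a quantum rotor [2]. Szulim *et al.* [3] added an axial field and solved the Gross–Pitaevskii (GP) equation numerically for 100 atoms of $^{87}$Rb with $F=1$. They found a transition from $\zeta=0$ to $\zeta=1$ and reported a critical ratio $B_{\rm ext}/B_{\rm fic}=0.7$. Related vortex phase diagrams have been computed for Ioffe–Pritchard fields [4,5].

The closest analytic work is that of Zhang, Jen, Sun and You [6], based on the spin-gauge potential of Ho and Shenoy [7]. They assume that the spin follows the field adiabatically and that the ground state is unique. They then show that $\zeta$ lies within $1/2$ of a weighted average of $F\cos\vartheta$, where $\vartheta$ is the tilt of the field. Their condition suggests the thresholds found below, but neither assumption is automatic. The Zeeman splitting at the center of a site can be comparable to the trap level spacing, and repulsion can break axial symmetry in GP theory [8]. Without the adiabatic approximation, Iwahara [9] proved an ordering of levels for the linear problem corresponding to $F=1/2$ and zero external field.

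Here we remove both assumptions for the interacting problem. The main tool is a rearrangement that converts an arbitrary spinor wave function into one with $\zeta=F$ and lower energy.

## II. Model

We use the isotropic single-site model of Refs. [2,3]. Lengths are in units of $\lambda_l/2\pi$, where $\lambda_l$ is the laser wavelength, and energies are in units of the lattice depth $U$. The site is a disc $r<R$. The order parameter $\Psi$ has $2F+1$ components, is normalized to one, and vanishes at $r=R$. With $\rho=|\Psi|^2$ and $\Gamma=\Psi\Psi^\dagger$, the energy per atom is

$$
\mathcal E[\Psi]=\int\Big[\frac{h^2}{2}|\nabla\Psi|^2+V(r)\rho-\Psi^\dagger\big(B(r)F_r+bF_z\big)\Psi+\frac{c_0}{2}\rho^2+\frac12K(\Gamma,\Gamma)\Big]d^2r. \tag{1}
$$

Here $h^2=2E_{\rm rec}/U$, with $E_{\rm rec}$ the recoil energy. The scalar potential $V$ and the fictitious field $B$ are bounded functions, and $b=g\mu_BB_{\rm ext}/U\ge0$.

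The spin-dependent contact interaction is $K(\Gamma,\Gamma')={\rm tr}[\mathcal K\,\Gamma\otimes\Gamma']$, where $\mathcal K$ is any real combination of the projectors on the total spin of a pair. We measure its size by a constant $c_s$ such that

$$
|K(G,G')|\le c_s\|G\|_1\|G'\|_1
$$

for Hermitian $G,G'$, with $\|\cdot\|_1$ the trace norm. For $F=1$ one has $\mathcal K=c_2\,\mathbf F_1\cdot\mathbf F_2$ and $c_s=|c_2|$. The atom number is absorbed in $c_0$ and $\mathcal K$, and both vanish for a single atom.

A ground state is a minimizer of (1) among all wave functions, and uniqueness is meant up to a constant phase. A state lies in the sector $\zeta\in F+\mathbb Z$ if $(\ell_z+F_z)\Psi=\zeta\Psi$. Its component $m_F$ then has winding number $\zeta-m_F$. We write

$$
B_{\max}=\sup|B|,\qquad \Omega=\sqrt{B^2+b^2},\qquad W=V-F\Omega,\qquad \Phi=Fb/\Omega .
$$

Thus $W(r)$ is the lowest adiabatic potential and $\Phi(r)=F\cos\vartheta(r)$.

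### *Ground state of the condensate in a single site*

**Theorem 1.** *Let $F\ge1$ and $c_0\ge2c_s$, and let $\rho_{\max}$ be the supremum of the ground state densities. Suppose that*

$$
b>\kappa_FB_{\max}+6c_s\rho_{\max},\qquad \kappa_F=\frac{2F-1}{\sqrt{4F-1}}. \tag{2}
$$

*Then the ground state is unique and has $\zeta=F$. Its $m_F=F$ component has no zeros in the disc and carries at least half of the density at every point. The statement is false if $\kappa_F$ is replaced by any smaller constant.*

The last term in (2) can be bounded in advance. Kato's inequality applied to the GP equation with chemical potential $\mu$ gives

$$
\Big[-\frac{h^2}{2}\nabla^2+W+(c_0-c_s)\rho-\mu\Big]|\Psi|\le0. \tag{3}
$$

The maximum principle then yields

$$
(c_0-c_s)\rho\le\mu-\inf W\le2\,(e-\inf V+FB_{\max}), \tag{4}
$$

where $e$ is the GP energy of a fully polarized gas in $V$ alone. The second inequality follows from $\mu-\inf W\le2(\mathcal E-\inf W)$ and a polarized trial state. For $^{87}$Rb, $c_s/c_0\approx0.0046$, so the last term in (2) is less than 3% of $\mu-\inf W$.

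The second theorem concerns deep lattices. Raising the laser intensity at fixed atom number sends $h\to0$ with $c_0/h^2$ and $\mathcal K/h^2$ fixed. Assume that $V$ and $B$ are smooth on $[0,R]$ and that, for all $b$ in a compact interval $I$:

**(H)** $W$ has a unique global minimum, at a radius $r_b\in(0,R)$, with $\omega^2:=W''(r_b)>0$ and $B(r_b)\ne0$.

Primes denote radial derivatives. Since $\partial_bW=-\Phi$, we have $dr_b/db=\Phi'/\omega^2$. Hence $\Phi_b:=\Phi(r_b)$ is strictly increasing:

$$
\frac{d\Phi_b}{db}=\frac{FB^2}{\Omega^3}+\frac{\Phi'^2}{\omega^2}>0. \tag{5}
$$

Let $b^0_\zeta$ be the solution of $\Phi_b=\zeta+\frac12$ in $I$, when there is one.

**Theorem 2.** *Assume (H) and $c_0>c_s$, and suppose that no $b_\zeta^0$ is an endpoint of $I$. For all sufficiently small $h$, each $b^0_\zeta$ gives rise to exactly one critical field*

$$
b_\zeta=b_\zeta^0-\frac{h}{4\omega}\,\frac{\Phi''-4\Phi'/r-\Phi'W'''/\omega^2}{FB^2/\Omega^3+\Phi'^2/\omega^2}+o(h), \tag{6}
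$$

*with the coefficient evaluated at $b=b^0_\zeta$ and $r=r_b$. At $b_\zeta$ there are exactly two ground states, and the angular momentum jumps from $\zeta$ to $\zeta+1$ as $b$ increases. At every other $b\in I$ the ground state is unique and has a definite angular momentum, which is constant between critical fields.*

For the rubidium site of Ref. [3], the two theorems together cover all $b\ge0$, as shown in the Supplemental Material (SM). At sufficiently high intensity there is therefore exactly one transition. With rounded coefficients, it occurs at

$$
\frac{g\mu_BB_{\rm ext}}{U}=0.1325-0.523\,h+o(h). \tag{7}
$$

At 70 W/cm$^2$ one has $h\approx0.11$. The first term of (7) gives 114 mG and the two terms give 65 mG. The numerical values in Ref. [3] are 70 mG for the condensate and 73 mG for one atom. We have no explicit bound on the remainder at this $h$.

Equation (7) shows that the critical ratio depends on intensity and approaches its limit only as the inverse square root of the intensity. Reference [3] does not specify where $B_{\rm fic}$ is evaluated in the ratio 0.7. The limiting ratio is $0.428$ relative to the peak fictitious field, and exactly $1/\sqrt3$ relative to the field on the ring $r=r_b$.

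## III. Origin of the bound on the critical field

Put $n=2F$ and $X=F-F_z$. Label the Zeeman states by $X|j\rangle=j|j\rangle$, $j=0,\dots,n$, so that $|0\rangle$ has $m_F=F$. In the frame rotating with the fictitious field, expand

$$
\psi=e^{-i\varphi X}\Psi=\sum_{k\in\mathbb Z}e^{-ik\varphi}u^k(r).
$$

The $k$th term has $\zeta=F-k$. Denote angular averages by a bar, and set

$$
\gamma=\overline{\psi\psi^\dagger}=\sum_ku^ku^{k\dagger},\qquad T=\sum_k|\partial_ru^k|^2,\qquad Q=\sum_k|(X-k)u^k|^2 .
$$

The averaged one-body energy density is

$$
\frac{h^2}{2}\Big(T+\frac Q{r^2}\Big)+V\bar\rho-{\rm tr}\,\gamma(BF_x+bF_z).
$$

Define the angle $\theta$ by $F\cos\theta=F-\frac12$, so that $\cot\theta=\kappa_F$, and let

$$
A_\pm=-\cos\theta\,X\pm\sin\theta\,F_x .
$$

Call a traceless Hermitian matrix $G$ *favorable* if

$$
{\rm tr}\,GA_\pm\ge0\qquad\text{and}\qquad\|G\|_1\le2\,{\rm tr}\,GF_z .
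$$

Sums and limits of favorable matrices are favorable. The vector $(B,\kappa_FB_{\max})$ is a nonnegative combination of $(\pm\sin\theta,\cos\theta)$. Every favorable $G$ therefore satisfies

$$
{\rm tr}\,G(BF_x+bF_z)\ge(b-\kappa_FB_{\max})\,{\rm tr}\,GF_z. \tag{8}
$$

The rearrangement has two steps. The first moves each Fourier component into the sector $\zeta=F$, and the second merges the components into one spinor. Both lemmas are proved in the SM.

**Lemma 1.** *For each $k\in\mathbb Z$ there is a norm-preserving map $u\mapsto\tilde u$ of $\mathbb C^{n+1}$ such that:*

1. *$|X\tilde u|\le|(X-k)u|$;*
2. *$\tilde u\tilde u^\dagger-uu^\dagger$ is favorable;*
3. *$\min_\alpha|\tilde u-e^{i\alpha}\tilde v|\le|u-v|$ for all $u,v$.*

**Lemma 2.** *Let $\tilde\gamma(r)\ge0$ be a locally absolutely continuous matrix function, and let $T$ be locally integrable. Suppose that $|{\rm tr}\,O\tilde\gamma'|^2\le4T\,{\rm tr}\,O^2\tilde\gamma$ almost everywhere, for all Hermitian $O$. Then there is a locally absolutely continuous spinor $w(r)$ such that $ww^\dagger-\tilde\gamma$ is favorable and*

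$$
|w'|^2\le T,\qquad |Xw|^2\le{\rm tr}\,X^2\tilde\gamma,\qquad|w_0|^2\ge\tfrac12|w|^2,\qquad{\rm Im}\langle w,w'\rangle=0 .
$$

**Proof of Theorem 1.** Let $\Psi$ be a ground state. Ground states exist by compactness, and they are bounded and $C^1$ by elliptic regularity. Apply Lemma 1 to each $u^k(r)$ and put $\tilde\gamma=\sum_k\tilde u^k\tilde u^{k\dagger}$. Property 3 and the Cauchy–Schwarz inequality give

$$
\big|{\rm tr}\,O[\tilde\gamma(r_1)-\tilde\gamma(r_2)]\big|\le\sum_{i=1,2}\sqrt{{\rm tr}\,O^2\tilde\gamma(r_i)}\;\Big(\sum_k|u^k(r_1)-u^k(r_2)|^2\Big)^{1/2}.
$$

So Lemma 2 applies. The state $\Psi_w=e^{i\varphi X}w(r)$ has $\zeta=F$ and density $\bar\rho$. Its radial and angular kinetic energies do not exceed those of $\Psi$. The matrix $G=ww^\dagger-\gamma$ is favorable, and we write $\Delta(r)={\rm tr}\,GF_z\ge0$.

To compare the interaction energies, let $\Pi$ project on the orthogonal complement of $w$. Then

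$$
\overline{|\Pi\psi|^2}=-{\rm tr}\,\Pi G\le\tfrac12\|G\|_1\le\Delta .
$$

The matrix $Z=\psi\psi^\dagger-ww^\dagger$ obeys $\|Z\|_1\le|\rho-\bar\rho|+2\sqrt\rho\,|\Pi\psi|$. Since $K$ is rotation invariant,

$$
\begin{aligned}
\overline{K(\Gamma,\Gamma)}-K(ww^\dagger,ww^\dagger)&=-2K(ww^\dagger,G)+\overline{K(Z,Z)}\\
&\ge-4c_s\rho_{\max}\Delta-2c_s\overline{(\rho-\bar\rho)^2}-8c_s\rho_{\max}\Delta .
\end{aligned}
$$

The $c_0$ term absorbs the variance, because $c_0\ge2c_s$. Together with (8), this gives

$$
\mathcal E[\Psi]-\mathcal E[\Psi_w]\ge(b-\kappa_FB_{\max}-6c_s\rho_{\max})\int\Delta\,d^2r. \tag{9}
$$

By (2), $\Delta=0$ and hence $G=0$. Moreover, $\Psi_w$ is a ground state with the same radial kinetic energy as $\Psi$.

Next, $w$ has no zeros. Suppose $w(r_1)=0$ with $0<r_1<R$. Reversing the sign of $w$ for $r>r_1$ gives another ground state, which must be $C^1$. Then $w'(r_1)=0$, and the radial equation forces $w\equiv0$. At the origin, $|w_0|^2\ge|w|^2/2$ implies $|\nabla^2w_0|\le C|w_0|$. If the radial function $w_0$ vanished there, integrating this inequality twice would make it vanish nearby, which was just excluded.

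Since $\gamma=ww^\dagger$, we have $\psi=f(r,\varphi)w(r)$ with $\overline{|f|^2}=1$. Thus $T=|w'|^2+|w|^2\,\overline{|\partial_rf|^2}$, and equality of the radial energies gives $\partial_rf=0$. Because $w_0(0)\ne0$, the angular kinetic energy is finite only if $\partial_\varphi f=0$. So $\Psi$ equals $\Psi_w$ up to a phase.

Given two ground states, repeat the argument with the bar denoting an average over both $\varphi$ and the two states. Both are then multiples of the same $\Psi_w$, which proves uniqueness.

For optimality, take $B$ constant, $V=(r-R/2)^2$ and $c_s=0$. If $b<\kappa_FB_{\max}$, then $\Phi_b<F-\frac12$, and Theorem 2 gives $\zeta<F$ for small $h$. The proof of Theorem 2 does not use Theorem 1. ∎

## IV. Conclusions

The half-integer Berry flux condition $F\cos\vartheta=F-\frac12$ bounds the last ground state transition of the full spinor problem, however nonadiabatic the motion. In a deep lattice, every transition is a single direct jump between axially symmetric states. The first quantum correction to its position is large at the intensity used in Ref. [3].

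Both theorems concern the mean-field functional in the isotropic approximation. Hexagonal corrections and tunneling between sites are not included. At arbitrary depth, we have not determined the number of transitions below the threshold (2).

## Supplemental material

### A. A matrix inequality

For $k=1,2,\dots,\infty$, let $S={\rm diag}(\sigma_0,\dots,\sigma_n)$, where

$$
\sigma_0=1,\qquad\sigma_j=-a_j,\qquad a_j=\max(1,\,2j/k-1)\quad(j\ge1).
$$

We claim that

$$
SA_\pm+A_\pm S\ge0. \tag{S1}
$$

This says that the cone $\langle u,Su\rangle\ge0$ is preserved by $e^{tA_\pm}$, $t\ge0$. The idea of obtaining energy-lowering maps from invariant convex sets goes back to Beurling and Deny; see Ref. [10].

Conjugation by $e^{i\pi X}$ exchanges $A_+$ and $A_-$, so it suffices to treat $M=SA_++A_+S$. Row and column 0 of $M$ vanish because $a_1=1$. For $j\ge1$,

$$
M_{jj}=2ja_j\cos\theta,\qquad M_{j,j+1}=-\tfrac12(a_j+a_{j+1})\sin\theta\sqrt{(j+1)(n-j)} .
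$$

*Case $k=1$.* Here $S=2(F_z-F\cos\theta)$. The spin coherent state $\chi$ at polar angle $\theta$ in the $xz$ plane has positive components, and $A_+\chi=\frac12\chi$. The vector $S\chi$ has spin projection $F-1$ on the same axis, so $A_+S\chi=-\frac12S\chi$. Hence $M\chi=0$, and

$$
\langle u,Mu\rangle=-\sum_jM_{j,j+1}\chi_j\chi_{j+1}\Big|\frac{u_j}{\chi_j}-\frac{u_{j+1}}{\chi_{j+1}}\Big|^2\ge0 .
$$

*Case $k\ge2$.* Now $a_1=a_2=1$ and $1\le a_{j+1}/a_j\le2$. Consider

$$
t_j=\frac{M_{j,j+1}^2}{M_{jj}M_{j+1,j+1}}=\frac{(a_j+a_{j+1})^2}{4a_ja_{j+1}}\;\frac{(2n-1)(n-j)}{4j(n-1)^2}.
$$

After the diagonal is scaled to one, the pivots of the block $j\ge1$ are $d_1=1$ and $d_{j+1}=1-t_j/d_j$. For $n=2$, $t_1=3/4$, so $d_2=1/4$. For $n\ge3$, we have $t_1\le5/8$ and $t_j\le9/(16j)$ for $j\ge2$. This gives $d_2\ge3/8$ and, by induction, $d_j\ge1/4$ for $j\ge3$. All pivots are positive, which proves (S1).

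For $k=\infty$, (S1) states that the compression of $A_\pm$ to $|0\rangle^\perp$ is nonpositive.

### B. Changing the angular momentum: proof of Lemma 1

For $k\le0$, take $\tilde u=u$. For $k\ge1$, define the map as follows.

- If $\langle u,Su\rangle\ge0$, put $\tilde u=u$.
- If $u_0=0$, put $\tilde u=|u|\,|0\rangle$.
- Otherwise, put $\tilde u=e^{sS}u$, where $s>0$ solves $|e^{sS}u|=|u|$.

In the last case, $|e^{sS}u|^2$ is strictly convex in $s$, initially decreasing, and unbounded. So $s$ is unique and depends smoothly on $u$.

The map is continuous up to a phase. Indeed, $s\to0$ as $u$ approaches a nonzero point with $\langle u,Su\rangle=0$. Also, equality of the norms and $a_j\ge1$ give $e^{2s}|u_0|^2\ge\sum_{j\ge1}|u_j|^2$, so $s\to\infty$ as $u$ approaches a nonzero point with $u_0=0$.

In the last case we write

$$
|u_j|=p_je^{-s\sigma_j/2},\qquad|\tilde u_j|=p_je^{s\sigma_j/2},\qquad\nu_j=p_j^2\sinh(s|\sigma_j|).
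$$

Equality of the norms becomes $\nu_0=\sum_{j\ge1}\nu_j$. We repeatedly use $\sinh(as)\ge a\sinh s$ for $a\ge1$.

*Property 1.* We have

$$
|u_0|^2=\frac{e^{-s}}{\sinh s}\sum_{j\ge1}p_j^2\sinh(sa_j)\ge\sum_{j\ge1}a_j|\tilde u_j|^2 .
$$

The inequality between the outer terms also holds in the first two cases. For $j\ge1$ we have $|u_j|\ge|\tilde u_j|$ and $k^2a_j\ge2kj-k^2$. Therefore

$$
|(X-k)u|^2\ge\sum_{j\ge1}\big[k^2a_j+(j-k)^2\big]|\tilde u_j|^2\ge|X\tilde u|^2 .
$$

*Property 2.* By continuity it suffices to treat the last case. Let $G=\tilde u\tilde u^\dagger-uu^\dagger$. By (S1), $\langle e^{tS}u,A_\pm e^{tS}u\rangle$ is nondecreasing in $t$, so ${\rm tr}\,GA_\pm\ge0$.

Next, $\Delta={\rm tr}\,GF_z=2\sum_jj\nu_j$. Using $\tanh(as/2)\le a\tanh(s/2)$ and $1+a_j\le2j$, we find

$$
\begin{aligned}
|u|^2-\langle u,\tilde u\rangle&=\sum_{j\ge0}\nu_j\tanh\frac{s|\sigma_j|}2\le\Delta\tanh\frac s2,\\
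|u|^2+\langle u,\tilde u\rangle&=\sum_{j\ge0}\nu_j\coth\frac{s|\sigma_j|}2\le\Delta\coth\frac s2 .
\end{aligned}
$$

Hence $\|G\|_1=2\sqrt{|u|^4-\langle u,\tilde u\rangle^2}\le2\Delta$.

*Property 3.* A generic line segment avoids the sets $u_j=0$ and meets $\langle u,Su\rangle=0$ at most twice. By continuity it suffices to show that, in the last case, the map does not increase the line element modulo phase. With $\alpha_j=\arg u_j$, that line element is

$$
\sum_j(d|u_j|)^2+\frac1{|u|^2}\sum_{i<j}|u_iu_j|^2(d\alpha_i-d\alpha_j)^2 .
$$

The second sum does not increase, because the phases are unchanged and $\sigma_i+\sigma_j\le0$ for $i\ne j$. For the first sum, differentiation gives

$$
(d|\tilde u_j|)^2-(d|u_j|)^2=\frac{{\rm sgn}\,\sigma_j}{2}\Big[\frac{(d\nu_j)^2}{\nu_j}-\frac{\nu_j\sigma_j^2\,ds^2}{\sinh^2(s\sigma_j)}\Big].
$$

Twice the sum over $j$ equals

$$
\Big[\frac{(d\nu_0)^2}{\nu_0}-\sum_{j\ge1}\frac{(d\nu_j)^2}{\nu_j}\Big]+ds^2\sum_{j\ge1}\nu_j\Big[\frac{a_j^2}{\sinh^2(sa_j)}-\frac1{\sinh^2s}\Big].
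$$

The first bracket is nonpositive by the Cauchy–Schwarz inequality, and the others are nonpositive because $a_j\ge1$. ∎

### C. Merging the components: proof of Lemma 2

Let $\varrho={\rm tr}\,\tilde\gamma$, let $\tau=(\tilde\gamma_{j0})_{j\ge1}$, and let $\tilde\gamma_>$ be the block with indices $j\ge1$. Define $w_0\ge0$ and $w_>=(w_j)_{j\ge1}$ by

$$
w_0^2=\tfrac12\Big(\varrho+\sqrt{\varrho^2-4|\tau|^2}\Big),\qquad w_>=\tau/w_0,
$$

with $w=0$ if $\varrho=0$.

Positivity of $\tilde\gamma$ gives $\tau\tau^\dagger\le\tilde\gamma_{00}\tilde\gamma_>$, and hence $|\tau|^2\le\tilde\gamma_{00}(\varrho-\tilde\gamma_{00})$. So $w$ is well defined, $|w|^2=\varrho$, and $w_0^2\ge\max(\tilde\gamma_{00},\varrho/2)$. It follows that $\Lambda=\tilde\gamma_>-w_>w_>^\dagger\ge0$ and

$$
G:=ww^\dagger-\tilde\gamma=({\rm tr}\,\Lambda)\,|0\rangle\langle0|-\Lambda. \tag{S2}
$$

We have $(A_\pm)_{00}=0$, and $A_\pm\le0$ on $|0\rangle^\perp$, so ${\rm tr}\,GA_\pm\ge0$. Also

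$$
\|G\|_1=2\,{\rm tr}\,\Lambda\le2\,{\rm tr}\,X\Lambda=2\,{\rm tr}\,GF_z .
$$

Thus $G$ is favorable. Equation (S2) also gives ${\rm tr}\,GX^2\le0$.

For the derivative we use the argument behind the quantum Cramér–Rao inequality [11]. First replace $\tilde\gamma$ by $\tilde\gamma+\epsilon|0\rangle\langle0|$. This preserves the hypothesis, makes $w$ a smooth function of $\tilde\gamma$, and ensures $w_0>|w_>|$. Consider the operators

$$
O=\lambda+|\xi\rangle\langle0|+|0\rangle\langle\xi|,\qquad\lambda\in\mathbb R,\quad\xi\perp|0\rangle .
$$

By (S2), they satisfy

$$
{\rm tr}\,OG=0,\qquad{\rm tr}\,O^2G=|\xi|^2\,{\rm tr}\,\Lambda-\langle\xi,\Lambda\xi\rangle\ge0 .
$$

If $Ow=0$, then $\xi=-\lambda w_>/w_0$ and $\lambda(w_0^2-|w_>|^2)=0$, so $O=0$. By counting real dimensions, $O\mapsto Ow$ is therefore onto $\{z:{\rm Im}\langle w,z\rangle=0\}$.

At a given radius, choose $O$ such that $Ow=z:=w'-iw\,{\rm Im}\langle w,w'\rangle/|w|^2$. Then

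$$
2|z|^2={\rm tr}\,O(ww^\dagger)'={\rm tr}\,O\tilde\gamma'\le2\sqrt{T\,{\rm tr}\,O^2\tilde\gamma}\le2\sqrt T\,|z| .
$$

Multiply $w$ by an $r$-dependent phase so that ${\rm Im}\langle w,w'\rangle=0$. Then $|w'|^2=|z|^2\le T$.

As $\epsilon\to0$, a subsequence converges locally uniformly and weakly in $H^1_{\rm loc}$. All the stated properties pass to the limit. ∎

### D. Deep lattice: proof of Theorem 2

We work in the rotating frame. Norms are $L^2$ norms on the disc, $c$ and $C$ are positive constants, and all estimates are uniform in $b\in I$. Put $W_0=W(r_b)$ and $y=(r-r_b)/\sqrt h$.

Let $\chi(r)$ be a real unit eigenvector of $BF_x+bF_z$ with eigenvalue $F\Omega$. Write $P=\chi\chi^\dagger$ and $f^\perp=(1-P)f$. The one-body operator in sector $\zeta$ is

$$
H_\zeta=-\frac{h^2}{2r}\partial_rr\partial_r+\frac{h^2(\zeta-F_z)^2}{2r^2}+V-BF_x-bF_z .
$$

Sectors with $|\zeta|>F+1$ lie above the sector $F+1$ or $-F-1$, so estimates are needed only for $|\zeta|\le F+1$. Let $E_\zeta$ be the minimum of (1) in sector $\zeta$.

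**Step 1: localization.** We use the harmonic approximation [12], which in this setting goes as follows. Normalized radial profiles with $\langle H_\zeta\rangle\le W_0+Ch$ are locally bounded in $H^1$ as functions of $y$. They also have $\langle y^2\rangle=O(1)$ and $\|u^\perp\|^2=O(h)$. After rescaling they are therefore precompact, with limits parallel to $\chi(r_b)$.

Lower semicontinuity, together with Hermite functions times $\chi(r)$ as trial states, shows that the two lowest eigenvalues of $H_\zeta$ are

$$
W_0+\tfrac12h\omega+o(h)\qquad\text{and}\qquad W_0+\tfrac32h\omega+o(h).
$$

The lowest rescaled eigenvector converges, up to a phase, to a multiple of $e^{-\omega y^2/2}\chi(r_b)$. The same eigenvalue asymptotics hold for the scalar radial operator with potential $W$.

Let $\psi$ be a ground state or a sector minimizer. The Gaussian trial state has interaction energy $O(h^{3/2})$, so $\mathcal E\le W_0+h\omega/2+o(h)$. On the other hand,

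$$
\mathcal E\ge\int\Big[\frac{h^2}2\big(\partial_r|\psi|\big)^2+W\rho+\Omega|\psi^\perp|^2+\frac{c_0-c_s}2\rho^2\Big].
$$

It follows that

$$
\int\Omega|\psi^\perp|^2=o(h),\qquad h^2\!\int\rho^2=o(h),\qquad\mu=W_0+\tfrac12h\omega+o(h). \tag{S3}
$$

Testing (3) with $e^{2|y|}|\psi|$ and using $W-W_0\ge chy^2$ gives $\int e^{2|y|}\rho\le C$. Profiles may therefore be cut off to a fixed small annulus around $r_b$, with errors $O(h^\infty)$ in energies and equations.

Equation (3) also gives $-\nabla^2|\psi|\le C|\psi|/h$. The mean value inequality on discs of radius $\sqrt h$ yields $\sup\rho^2\le Ch^{-1}\int\rho^2$, and hence

$$
h^2\sup\rho=o(h). \tag{S4}
$$

For a sector minimizer $u$, we have $\|u^\perp\|=o(h^{1/2})$ and $\|\partial_ru^\perp\|=O(h^{-1/2})$ on the annulus. The one-dimensional Sobolev inequality and the decay outside the annulus give

$$
\sup|u^\perp|=o(1). \tag{S5}
$$

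Let $H^u$ be the axially symmetric mean-field Hamiltonian of $u$, so that $H^uu=\mu u$. By (S4), it differs from the one-body Hamiltonian by $o(h)$. In each sector considered, it thus has a simple lowest eigenvalue $\lambda_{\zeta'}$, a gap of at least $ch$, and a lowest eigenvector with the same Gaussian limit and decay. By (S3), $u$ is that eigenvector in its own sector $\zeta$.

Using the cut-off profile of either sector as a trial state in the other, we obtain

$$
\lambda_{\zeta'}-\mu=\frac{h^2}{2r_b^2}\big[(\zeta'-\Phi_b)^2-(\zeta-\Phi_b)^2\big]+o(h^2). \tag{S6}
$$

The same argument gives the same expansion for $E_{\zeta'}-E_\zeta$.

**Step 2: absence of symmetry breaking.** The energy is quadratic in $\psi\psi^\dagger$. For any normalized $\psi$ we therefore have the identity

$$
\mathcal E[\psi]-\mathcal E[u]=q+\frac12\int\big[c_0(\delta\rho)^2+K(\delta\Gamma,\delta\Gamma)\big], \tag{S7}
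$$

where

$$
\eta=\psi-u,\qquad q=\langle\eta,(H^u-\mu)\eta\rangle,\qquad\delta\Gamma=\psi\psi^\dagger-uu^\dagger,\qquad\delta\rho={\rm tr}\,\delta\Gamma .
$$

Choose the phase of $\psi$ so that $\alpha=\langle u,\psi\rangle\ge0$. Then $\|\eta\|^2\le2(1-\alpha^2)$.

If $\psi$ minimizes in the same sector as $u$, then $q\ge ch\|\eta\|^2$, while the integral in (S7) is $o(h)\|\eta\|^2$ by (S4). Thus sector minimizers are unique. The radial functional is invariant under complex conjugation, so their profiles can be taken real.

Now let $\psi$ be a ground state. Let $\zeta$ and $\zeta'=\zeta\pm1$ be consecutive values bracketing $\Phi_b$, with $\zeta$ the nearer one. Let $u$ minimize in sector $\zeta$, and let $v$ be the lowest eigenvector of $H^u$ in sector $\zeta'$. Decompose $\psi=\alpha u+\beta v+\xi$ orthogonally. By (S6),

$$
q\ge(\lambda_{\zeta'}-\mu)|\beta|^2+ch^2\|\xi\|^2,\qquad\lambda_{\zeta'}-\mu\ge-o(h^2). \tag{S8}
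$$

The sesquilinear expression $fg^\dagger-\langle g,f\rangle P$ vanishes when both $f$ and $g$ are parallel to $\chi$. Hence

$$
\|\delta\Gamma\|_1\le|\delta\rho|+C\big[(|\psi|+|u|)\,|\eta^\perp|+|u^\perp|\,|\eta|\big].
$$

Furthermore, $H^u-\mu\ge c(1-P)-Ch$, so $c\|\eta^\perp\|^2\le q+Ch\|\eta\|^2$. Insert these bounds in (S7), whose left side is nonpositive. With (S4), (S5) and $c_0>c_s$, we get

$$
(1-o(1))\,q+ch^2\|\delta\rho\|^2\le o(h^2)\|\eta\|^2. \tag{S9}
$$

By (S8), both $\|\xi\|$ and $\|\delta\rho\|$ are $o(1)\|\eta\|$. But

$$
\int e^{\pm i\varphi}\delta\rho=\alpha\beta^*\langle v,e^{\pm i\varphi}u\rangle+O(\|\xi\|),
$$

and the overlap tends to one in modulus by Step 1. So $\alpha|\beta|=o(1)\|\eta\|$.

If $\alpha\ge1/2$, then $\|\eta\|^2\le2(|\beta|^2+\|\xi\|^2)=o(1)\|\eta\|^2$. This forces $\psi=u$ exactly.

If $\alpha<1/2$, then $|\beta|\ge0.8$ for small $h$. Equations (S8) and (S9) give $\lambda_{\zeta'}-\mu=o(h^2)$, so $|\zeta'-\Phi_b|=\frac12+o(1)$. Therefore (S8) also holds with the two sectors exchanged. The minimizer in sector $\zeta'$ is $o(1)$-close to $v$ up to a phase, so its overlap with $\psi$ exceeds $1/2$. By the previous case it equals $\psi$.

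Every ground state is thus one of the two sector minimizers.

**Step 3: each pair of levels crosses once.** Put $D(b)=E_{\zeta+1}-E_\zeta$. By Step 1,

$$
D=\frac{h^2}{r_b^2}\big(\zeta+\tfrac12-\Phi_b\big)+o(h^2).
$$

So $D$ changes sign, and all its zeros lie in an interval shrinking to $b_\zeta^0$. We show that $D$ is strictly decreasing on that interval.

Let $u$ and $v$ now be the real minimizing profiles in sectors $\zeta$ and $\zeta+1$. Cut them off, normalize them, and choose their signs so that $\langle u,v\rangle\to1$. We suppress errors $O(h^\infty)$. Put

$$
p=\tfrac12(u+v),\qquad\delta=v-u,\qquad f=\big(F_z-\zeta-\tfrac12\big)p ,
$$

so that $\delta\perp p$. The energies are Lipschitz in $b$. Almost everywhere, the Hellmann–Feynman theorem gives

$$
D'(b)=\langle F_z\rangle_u-\langle F_z\rangle_v=-2\langle f,\delta\rangle .
$$

Subtracting the two GP equations gives

$$
L\delta=(\mu_v-\mu_u)p+\frac{h^2f}{r^2},\qquad L=\tfrac12(H_\zeta+H_{\zeta+1}-\mu_u-\mu_v)+N .
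$$

Here $N$ is the derivative of the cubic term, averaged along the segment from $u$ to $v$. It is a real symmetric matrix potential, of size $o(h)$ by (S4).

With Dirichlet conditions on the annulus, Step 1 gives $L\ge ch$ on the orthogonal complement of $p$. Also $L\ge c(1-P)-Ch$. Combining the two, $L\ge c\,(h+1-P)$ on that complement. The inverse $\mathcal G$ of the compression of $L$, extended by $\mathcal Gp=0$, therefore satisfies

$$
0\le\langle z,\mathcal Gz\rangle\le C\big(h^{-1}\|Pz\|^2+\|z^\perp\|^2\big).
$$

We have $\delta=h^2\mathcal G(f/r^2)$. With $z=(r^{-2}-r_b^{-2})f$, this gives

$$
D'(b)=-2h^2\big[r_b^{-2}\langle f,\mathcal Gf\rangle+\langle f,\mathcal Gz\rangle\big]. \tag{S10}
$$

Let $f_1$ be the part of $f$ orthogonal to $p$. Then $\|f_1\|^2$ tends to the variance of $F_z$ in $\chi(r_b)$, which is $FB^2/2\Omega^2>0$. Since $\langle f_1,Lf_1\rangle=O(1)$,

$$
\langle f,\mathcal Gf\rangle\ge\frac{\|f_1\|^4}{\langle f_1,Lf_1\rangle}\ge c .
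$$

On the other hand, $\|z\|^2=O(h)$. Because $\Phi_b-\zeta-\frac12=o(1)$,

$$
\|Pz\|\le C\big\|(r-r_b)\big(\Phi-\zeta-\tfrac12\big)p\big\|+C\|p^\perp\|=o(\sqrt h).
$$

Thus $\langle z,\mathcal Gz\rangle=o(1)$. The Cauchy–Schwarz inequality for $\mathcal G$ turns (S10) into $D'(b)\le-ch^2$. Hence $D$ has exactly one zero $b_\zeta$.

**Step 4: position of the crossing.** Let $Y=(F_z-\zeta-\frac12)/r^2$, so that $H_{\zeta+1}-H_\zeta=-h^2Y$. Exchanging trial states gives

$$
-h^2\langle Y\rangle_v\le D\le-h^2\langle Y\rangle_u. \tag{S11}
$$

We evaluate $\langle Y\rangle_u$; the calculation for $v$ is identical. Let $M_i=u^\dagger F_iu$, and let $g(r)$ be smooth.

The energy is stationary under $u\mapsto e^{i\epsilon gF_y}u$. This rotation leaves the interaction unchanged, and the derivative of the kinetic energy is $O(h^{3/2})$. Hence $\int g\,(bM_x-BM_z)=O(h^{3/2})$. The component of $\mathbf M$ along the field is $F\rho+O(|u^\perp|^2)$. With (S3), we obtain for every smooth $g$

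$$
\int gM_z=\int g\,\Phi\rho+o(h),\qquad\int gM_x=\int g\,\frac{FB}\Omega\rho+o(h). \tag{S12}
$$

Stationarity under radial translation of $\sqrt r\,u$ gives

$$
\int(V'\rho-B'M_x)=O\Big(h^2+h^2\!\int\rho^2\Big)=o(h).
$$

By (S12), this says $\langle W'\rangle=o(h)$. The Gaussian limit, the exponential decay and Taylor's formula now yield

$$
\langle(r-r_b)^2\rangle=\frac h{2\omega}+o(h),\qquad\langle r-r_b\rangle=-\frac{hW'''}{4\omega^3}+o(h).
$$

Apply (S12) with $g=r^{-2}$ and expand $(\Phi-\zeta-\frac12)/r^2$ about $r_b$. Both sides of (S11) have the same expansion. Thus $D=0$ implies first that $\Phi_b-\zeta-\frac12=O(h)$, and then that

$$
\Phi_b-\zeta-\frac12+\frac h{4\omega}\Big(\Phi''-\frac{4\Phi'}{r_b}-\frac{\Phi'W'''}{\omega^2}\Big)=o(h).
$$

Together with (5), this proves (6). ∎

### E. The $^{87}$Rb lattice site

With $U=\alpha_0E_0^2$ and $a=\alpha_1/\alpha_0=1.82637$, the isotropic potentials of Ref. [3] are

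$$
V=-\tfrac16\big[2+3J_0(r)+J_0(\sqrt3r)\big],\qquad B=\tfrac a{12}\big[J_1(r)+J_1(2r)+\sqrt3J_1(\sqrt3r)\big].
$$

We take $R=1.75$. The function $J_1$ is positive and strictly concave on $(0,3.5]$. So $V'>0$, and $B$ is positive and strictly concave, with its maximum $B_{\max}\approx0.310$ at $r\approx1.08$.

To verify (H), put

$$
p=\frac{\sqrt3J_1(\sqrt3r)}{J_1(r)},\qquad q=\frac{J_1(2r)}{\sqrt3J_1(\sqrt3r)} .
$$

Both are positive and decreasing, by the product formula for $J_1$. Hence

$$
\frac B{V'}=\frac a2\Big(\frac{1+p}{3+p}+q\,\frac p{3+p}\Big)
$$

is decreasing.

Where $B'>0$, the sign of $W'$ is that of $\Omega-BB'/V'$. There $\Omega$ increases from $b$ with positive derivative, while $BB'/V'$ decreases from $a^2/8$ to zero. Where $B'\le0$, we have $W'>0$. So (H) holds for $0\le b<a^2/8\approx0.417$.

Theorem 2 therefore applies on $I=[0,0.4]$. By (4), the right side of (2) is below $0.2$ for small $h$, so Theorem 1 covers all $b\ge0.4$.

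The condition $\Phi_b=\frac12$ reads $b=B/\sqrt3$ and $V'=\frac{\sqrt3}2B'$. The power series of the Bessel functions give

$$
r_b\approx0.5685,\qquad b_0^0\approx0.1325,\qquad\Omega\approx0.2650,\qquad\omega\approx0.856,
$$

$$
W'''\approx0.827,\qquad\Phi'\approx-0.494,\qquad\Phi''\approx1.633 .
$$

Substitution in (6) gives (7). At 70 W/cm$^2$ and $\lambda_l=795.456$ nm, the polarizability formulas of Ref. [3] give $U\approx167E_{\rm rec}$ and $U/g\mu_B\approx864$ mG. These values yield the fields quoted in Sec. II.
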